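# A short proof of uniqueness for Green solutions of KdV in $H^{-1}(\mathbb R)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ouyang recently proved that Green solutions of the Korteweg–de Vries equation are unique in $C_tH^{-1}(\mathbb R)$. We give a short, self-contained proof. If two solutions have the same initial value, a determinant formed from their Lax eigenfunctions is an entire function of the spectral parameter, and it vanishes by Liouville's theorem. The proof needs no local smoothing, conserved quantity or well-posedness theory, and it also covers complex-valued solutions. The companion theorem for mKdV follows by a direct computation.

## 1. Introduction

Let $I=[-T,T]$, and let primes denote $x$-derivatives. For $q\in H^{-1}(\mathbb R)$ and large $\lambda>0$, let $g_\lambda(q)$ be the diagonal of the integral kernel of $(-\partial_x^2+q+\lambda^2)^{-1}$. Put
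$$
h_\lambda(q)=\frac1{2g_\lambda(q)}\in\lambda+H^1(\mathbb R),\qquad
\mathcal J_\lambda(q)=(2q-4\lambda^2)\,h_\lambda(q)+4\lambda^3\in H^{-1}(\mathbb R).
$$
These objects are constructed in Lemma 2. A curve $q\in C(I;H^{-1}(\mathbb R))$ is a *Green solution* of the KdV equation $\partial_tq=-q'''+6qq'$ if, for all sufficiently large $\lambda>0$,
$$
h_\lambda(q(t))-h_\lambda(q(0))=\partial_x\int_0^t\mathcal J_\lambda(q(s))\,ds\qquad\text{in }H^{-2}(\mathbb R)\text{ for all }t\in I. \tag{G}
$$
For real $q$ this is [KMV, Definition 7.3], normalized as in [O, Definition 1.1].

**Theorem 1.** *Let $q_1,q_2\in C(I;H^{-1}(\mathbb R))$ be Green solutions, real- or complex-valued. If $q_1(0)=q_2(0)$, then $q_1(t)=q_2(t)$ for all $t\in I$.*

In particular, Green solutions are unique in $C(I;H^s(\mathbb R))$ for every $s\ge-1$.

**Previous results.** Distributional solutions of KdV are unique in $C_tL^2(\mathbb R)$ by Zhou [Z], and among bounded solutions by Chapouto, Killip and Vişan [CKV]. Killip and Vişan [KV] extended the Schwartz flow continuously to $H^{-1}(\mathbb R)$. Killip, Murphy and Vişan [KMV] introduced Green solutions and asked whether they are unique.

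Ouyang [O, Theorem 1.1] answered this by proving Theorem 1 for real solutions. To my knowledge, that is the only previous proof. It has three stages:

1. Derive a conservation law and Kato smoothing estimates from (G).
2. Extend the solution to all times by the flow of [KV], and transform it into a weak solution of the Gardner equation.
3. Apply the Gardner uniqueness theorem of Klaus, Koch and Liu [KKL, Theorem 2.24], which rests on the method of commuting flows.

**What is new.** The proof below needs none of these three stages. Apart from elementary facts about Sobolev spaces and linear ODEs, it uses only the contraction principle, the Lax–Milgram lemma, the inverse function theorem and classical complex analysis. It does not use self-adjointness, which is why it also gives the complex-valued case.

Sections 2–5 contain the whole proof. Section 6 recovers the identification with the flow of [KV] and the mKdV theorem [O, Theorem 1.4]. The smoothing estimates of [O] are neither used nor reproved.

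**The idea.** Identity (G) says that $h_\lambda\,dx+(2q-4\lambda^2)h_\lambda\,dt$ is the differential of a phase $\theta$. From $\theta$ we build a pair $\Psi$ of solutions of $\psi''=(q+\lambda^2)\psi$. For two Green solutions with the same initial value, $\det(\Psi_1,\Psi_2)=O(1/|\lambda|)$ in a wide sector (Section 3). On the other hand, the time evolution of $\Psi$ reduces to a linear $2\times2$ ODE whose coefficients are holomorphic in $\lambda^2$ (Section 4). Hence the determinant is an even entire function of order at most $3$, and it must vanish (Section 5).

**Credit.** The last step is modelled on Bennewitz's proof of the local Borg–Marchenko theorem [B]. For smooth solutions, holomorphic dependence of the time evolution on $\lambda^2$ is a classical consequence of the Lax pair; the task here is to obtain it from (G) alone. Viewing KdV as a motion of plane curves with $\det(\Psi,\Psi')=1$ is due to Pinkall [P]. Cancelling a linear term by comparing two spectral parameters, as in Lemma 4, is an idea taken from [O, Section 4].

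**Conventions.** Function spaces are complex, and $\xi\wedge\eta=\xi_1\eta_2-\xi_2\eta_1$ for $\xi,\eta\in\mathbb C^2$. Let $J$ be $\mathbb R$ or a bounded open interval, and let $H^{-1}(J)$ be the dual of $H^1_0(J)$. We use the following facts without comment.

- $H^1(J)$ is a Banach algebra of bounded continuous functions, and $L^1(J)\subset H^{-1}(J)$.
- Multiplication $H^1(J)\times H^{-1}(J)\to H^{-1}(J)$ is continuous and associative.
- The Leibniz rule holds for the product of an $H^1$ function and an $L^2$ function.

## 2. The Schrödinger equation at a fixed time

We solve the classical amplitude–phase equation, in logarithmic form, for complex $\lambda$.

**Lemma 2.** *For each $M>0$ there are $K,C\ge1$ with the following property. For $\|q\|_{H^{-1}}\le M$ and $\lambda$ in*
$$
\Sigma=\{\lambda\in\mathbb C:\ |\lambda|>K,\ |\arg\lambda|<2\pi/5\},
$$
*there is $f\in H^1(\mathbb R)$ such that, with $h=\lambda e^{-2f}$,*
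$$
f''+(f')^2+h^2=q+\lambda^2, \tag{1}
$$
$$
\|f\|_\infty+\|f'\|_2+\|h-\lambda\|_2\le C. \tag{2}
$$
*The map $(\lambda,q)\mapsto f\in H^1$ is continuous, and holomorphic in $\lambda$. For real $\lambda>K$ we have $h=h_\lambda(q)$.*

*Proof.* Equation (1) is equivalent to
$$
f=(4\lambda^2-\partial_x^2)^{-1}\big(N(f)-q\big),\qquad N(f)=(f')^2+\lambda^2(e^{-4f}-1+4f). \tag{3}
$$
Give $H^1$ the norm $\|f\|_\lambda^2=\|f'\|_2^2+|\lambda|^2\|f\|_2^2$, so that $\|f\|_\infty\le|\lambda|^{-1/2}\|f\|_\lambda$. Since $|\arg\lambda^2|<4\pi/5$, there is an absolute constant $c_0$ with $\xi^2+|\lambda|^2\le c_0|\xi^2+4\lambda^2|$ for all real $\xi$. By Plancherel and duality,
$$
\|(4\lambda^2-\partial_x^2)^{-1}(F-q)\|_\lambda\le c_0\big(|\lambda|^{-1/2}\|F\|_1+\|q\|_{H^{-1}}\big).
$$
We have $N(0)=0$. On the ball $\|f\|_\lambda\le2c_0M$ the norm $\|f\|_\infty$ is bounded, so
$$
|N(f)-N(\tilde f)|\le|f'+\tilde f'|\,|f'-\tilde f'|+C_M|\lambda|^2(|f|+|\tilde f|)\,|f-\tilde f| .
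$$
By Cauchy–Schwarz, $\|N(f)-N(\tilde f)\|_1\le C_M'\|f-\tilde f\|_\lambda$ on this ball. For $K$ large, the right side of (3) is therefore a $\frac12$-contraction of the ball into itself. Its fixed point satisfies (1) and (2). The iterates starting from $0$ are continuous in $(\lambda,q)$ and holomorphic in $\lambda$. They converge uniformly in $H^1$, so $f$ has the same properties.

Now let $\lambda>K$ be real. For $\phi\in H^1$,
$$
|\langle q,|\phi|^2\rangle|\le2M\|\phi\|_\infty\|\phi\|_{H^1}\le2M\lambda^{-1/2}\|\phi\|_\lambda^2 .
$$
For $K$ large, Lax–Milgram shows that $-\partial_x^2+q+\lambda^2:H^1\to H^{-1}$ is invertible. The kernel $G(\cdot,y)$ of its inverse is the unique $H^1$ solution of $-G''+(q+\lambda^2)G=\delta_y$. We claim that
$$
G(x,y)=\frac1{2\lambda}\exp\Big(f(x)+f(y)-\int_{\min(x,y)}^{\max(x,y)}h\Big).
$$
By (2), this function of $x$ decays exponentially and lies in $H^1$. It satisfies $G'=(f'-\operatorname{sgn}(x-y)h)G$. Differentiating again, and using (1) and $h'=-2f'h$, gives
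$$
G''=(q+\lambda^2)G-2h(y)G(y,y)\,\delta_y .
$$
Since $2h(y)G(y,y)=1$, the claim follows, and so does $h=h_\lambda(q)$. ∎

## 3. The frame of a Green solution

Let $J$ be a bounded open interval, $q\in C(I;H^{-1}(J))$ and $z\in\mathbb C$. A *frame for $(q,z)$ on $I\times J$* is a map $\Psi\in C(I;H^1(J;\mathbb C^2))$ such that, for every $t\in I$,
$$
\Psi''=(q+z)\Psi,\qquad \Psi\wedge\Psi'=1, \tag{4}
$$
$$
\lim_{s\to t}\frac{\Psi(t)\wedge\Psi(s)}{s-t}=2q(t)-4z\quad\text{in }H^{-1}(J). \tag{5}
$$
Condition (5) is a substitute for the Lax equation $\partial_t\Psi=(2q-4z)\Psi'-q'\Psi$, whose right side is undefined at this regularity.

Let $q$ be a Green solution with $\sup_t\|q(t)\|_{H^{-1}}\le M$. For $\lambda\in\Sigma$, let $f(t)$ and $h(t)$ be given by Lemma 2, and put
$$
\Theta(t)=\int_0^t\big[(2q(s)-4\lambda^2)h(s)+4\lambda^3\big]\,ds .
$$
Then $\Theta\in C^1(I;H^{-1}(\mathbb R))$. By (G), $\Theta'(t)=h(t)-h(0)$ for large real $\lambda$. Both sides are holomorphic in $\lambda$ with values in $H^{-2}$, so this identity holds for all $\lambda\in\Sigma$. Its right side lies in $C(I;H^1(\mathbb R))$, and hence $\Theta\in C(I;H^2(\mathbb R))$.

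Define
$$
\theta(t,x)=\int_0^xh(0,y)\,dy-4\lambda^3t+\Theta(t,x),\qquad
\Psi=\frac1{\sqrt{2\lambda}}\begin{pmatrix}e^{f-\theta}\\ e^{f+\theta}\end{pmatrix}.
$$
On every bounded interval $J$ we have $\theta\in C(I;H^2(J))\cap C^1(I;H^{-1}(J))$, with
$$
\theta'=h,\qquad\partial_t\theta=(2q-4\lambda^2)h .
$$
Any two vectors of the above form, with the same $\lambda$, satisfy
$$
\Psi\wedge\tilde\Psi=\lambda^{-1}e^{f+\tilde f}\sinh(\tilde\theta-\theta). \tag{6}
$$

**Lemma 3.** *For every $\lambda\in\Sigma$ and every bounded $J$, the map $\Psi$ is a frame for $(q,\lambda^2)$ on $I\times J$.*

*Proof.* The components of $\Psi$ have logarithmic derivatives $f'\mp h$. By (1) and $h'=-2f'h$,
$$
(f'\mp h)'+(f'\mp h)^2=q+\lambda^2 .
$$
Also $\Psi\wedge\Psi'=\lambda^{-1}e^{2f}h=1$. This proves (4).

Put $\Delta=\theta(s)-\theta(t)$. By (6),
$$
\frac{\Psi(t)\wedge\Psi(s)}{s-t}=\Big(\lambda^{-1}e^{f(t)+f(s)}\,\frac{\sinh\Delta}{\Delta}\Big)\cdot\frac{\Delta}{s-t},
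$$
where $\sinh\Delta/\Delta$ is defined by its power series. As $s\to t$, the first factor tends to $1/h(t)$ in $H^1(J)$. The second tends to $(2q(t)-4\lambda^2)h(t)$ in $H^{-1}(J)$. This proves (5). ∎

Now let $q_1,q_2$ be as in Theorem 1. Choose one $M$ for both, and attach the subscript $j$ to the objects built from $q_j$.

**Lemma 4.** *For each $t\in I$ there is a constant $C$ such that $|\Psi_1\wedge\Psi_2|(t,x)\le C/|\lambda|$ for all $x\in\mathbb R$ and $\lambda\in\Sigma$.*

*Proof.* Fix $t$, and let $D_\lambda=\theta_2-\theta_1$. By (6) and (2), it suffices to bound $\|D_\lambda\|_\infty$ uniformly in $\lambda$. Because $q_1(0)=q_2(0)$, we have $D_\lambda=\Theta_2-\Theta_1\in H^2(\mathbb R)$. Moreover $D_\lambda'=w_2-w_1$, where $w_j=h_j-\lambda$.

Equation (1) reads
$$
f_j''+2\lambda w_j=q_j-(f_j')^2-w_j^2 .
$$
By (2), the function $F_\lambda=f_2'-f_1'+2\lambda D_\lambda\in L^2(\mathbb R)$ therefore satisfies
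$$
\|F_\lambda'-(q_2-q_1)\|_{L^1}\le C .
$$
Fix one $\kappa\in\Sigma$. The function $F_\lambda-F_\kappa$ lies in $L^2(\mathbb R)$, and its derivative has $L^1$ norm at most $2C$. Hence $\|F_\lambda-F_\kappa\|_\infty\le2C$. On any interval $J$ of length one it follows that
$$
2|\lambda|\,\|D_\lambda\|_{L^2(J)}\le2C+\|F_\kappa\|_2+\|f_2'-f_1'\|_2 .
$$
By this and (2), $\sup_J|D_\lambda|\le\|D_\lambda\|_{L^2(J)}+\|w_2-w_1\|_2$ is bounded independently of $J$ and $\lambda$. ∎

## 4. Frames evolve holomorphically in $z$

In this section $J=(-1,1)$.

**Proposition 5.** *There are absolute constants $\delta,C>0$, in particular independent of $I$, with the following property. Let $q\in C(I;H^{-1}(J))$ satisfy $\|q(t)\|_{H^{-1}(J)}<\delta$ for all $t$. Then there is a function $\Phi(t,x;z)\in\mathbb C^2$, defined for $(t,x)\in I\times J$ and holomorphic in $|z|<\delta$, such that:*

1. *$|\Phi(t,x;z)|\le Ce^{C|t|}$.*
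2. *If $|z|<\delta$ and $\Psi$ is a frame for $(q,z)$ on $I\times J$, then $\Psi(t,x)=A_0\Phi(t,x;z)$, where $A_0\in SL_2(\mathbb C)$ depends only on $z$, $q(0)$ and $\Psi(0)$.*

We will expand $\Psi(t)$ in a reference basis of solutions, which is only known to be continuous in $t$. The key is to normalize this basis by three linear conditions, so that its time derivative is never needed.

*Proof.* **Step 1: the reference basis.** Let $\mathcal P$ be the space of polynomials of degree at most $2$. Fix a bounded linear projection $\Pi$ of $H^{-1}(J)$ onto $\mathcal P$. For $\sigma$ near the function $x$ in $H^2(J)$, put $\varphi=(\sigma')^{-1/2}\in H^1(J)$. The map
$$
\sigma\longmapsto(\varphi''/\varphi,\ \Pi\sigma)\in H^{-1}(J)\times\mathcal P
$$
is holomorphic and sends $x$ to $(0,x)$. Its derivative there is $\eta\mapsto(-\frac12\eta''',\Pi\eta)$. This is an isomorphism, because $\partial_x^3:H^2(J)\to H^{-1}(J)$ is onto with kernel $\mathcal P$, and $\Pi$ is the identity on $\mathcal P$.

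By the holomorphic inverse function theorem, each small $V\in H^{-1}(J)$ determines a function $\sigma\in H^2(J)$ near $x$, depending holomorphically on $V$, such that
$$
\varphi''=V\varphi,\qquad\Pi\sigma=x. \tag{7}
$$
Since $(\varphi\sigma)'=\varphi'\sigma+1/\varphi$, we also have $(\varphi\sigma)''=\varphi''\sigma=V\varphi\sigma$. Thus
$$
U=\varphi\begin{pmatrix}1\\ \sigma\end{pmatrix}\qquad\text{satisfies}\qquad U''=VU,\quad U\wedge U'=1 .
$$

**Step 2: definition of $\Phi$.** Apply Step 1 with $V=q(t)+z$. If $\delta$ is small, then $\sigma$ is uniformly close to $x$ in $H^2(J)$. Hence $|U|\le C$, and $\Pi(\sigma^2)$ is uniformly close to $x^2$. So there are unique numbers $\alpha_k(t,z)$ with
$$
\Pi\big[(2q-4z)\sigma'\big]=\alpha_0+2\alpha_1x+\alpha_2\,\Pi(\sigma^2). \tag{8}
$$
They are continuous in $(t,z)$, holomorphic in $z$, and bounded by an absolute constant. Let $Y(t,z)$ solve the linear ODE
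$$
\partial_tY=YX,\qquad Y(0,z)=\mathrm{Id},\qquad X=\begin{pmatrix}-\alpha_1&-\alpha_2\\ \alpha_0&\alpha_1\end{pmatrix}.
$$
Put $\Phi=YU$. Then $\Phi$ is holomorphic in $z$, and Gronwall's inequality gives assertion 1.

**Step 3: the ODE for a frame.** Let $\Psi$ be a frame for $(q,z)$. By the Leibniz rule, the Wronskian of two $H^1$ solutions of $\psi''=V\psi$ is constant in $x$. Since $U\wedge U'=1$, Cramer's rule gives
$$
\Psi(t)=A(t)U(t),
$$
where the entries of $A(t)$ are Wronskians of components of $\Psi(t)$ and $U(t)$. Thus $A$ is independent of $x$ and continuous in $t$. By (4), $\det A=1$.

Fix $t$, and write
$$
B(s)=A(t)^{-1}A(s)=\begin{pmatrix}a&b\\ c&d\end{pmatrix}.
$$
Since $\det A(t)=1$,
$$
\Psi(t)\wedge\Psi(s)=U(t)\wedge B(s)U(s)=\varphi(t)\varphi(s)\big[c+d\,\sigma(s)-a\,\sigma(t)-b\,\sigma(t)\sigma(s)\big].
$$
Divide by $(s-t)\varphi(t)\varphi(s)$ and apply $\Pi$. By (7), $\Pi\sigma(s)=\Pi\sigma(t)=x$. Also $1/(\varphi(t)\varphi(s))\to\sigma'(t)$ in $H^1(J)$ as $s\to t$. Therefore (5) gives
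$$
\frac{c+(d-a)x-b\,\Pi\big(\sigma(t)\sigma(s)\big)}{s-t}\ \longrightarrow\ \Pi\big[(2q(t)-4z)\sigma'(t)\big].
$$
The basis $1,\ x,\ \Pi(\sigma(t)\sigma(s))$ of $\mathcal P$ converges to the basis $1,\ x,\ \Pi(\sigma(t)^2)$. Comparing coefficients with (8), we get
$$
\frac c{s-t}\to\alpha_0,\qquad\frac{d-a}{s-t}\to2\alpha_1,\qquad\frac b{s-t}\to-\alpha_2 .
$$
Next, $\det B=1$ gives $(a+d)^2=4+(d-a)^2+4bc$. Since $a+d\to2$, it follows that $a+d=2+O(|s-t|^2)$.

Hence $B$ is differentiable at $s=t$, with derivative $X(t,z)$. This means that $\partial_tA=AX$ on $I$. So $A(t)=A(0)Y(t,z)$, and assertion 2 holds with $A_0=A(0)$. ∎

## 5. Proof of Theorem 1

Fix $(t_0,x_0)\in I\times\mathbb R$, and let
$$
E(\lambda)=(\Psi_1\wedge\Psi_2)(t_0,x_0),\qquad\lambda\in\Sigma .
$$

**$E$ extends to an even entire function.** For large $R>K$, put $\ell=\sqrt\delta/R\le1$ and rescale:
$$
q_j^\ell(t,x)=\ell^2q_j(\ell^3t,x_0+\ell x),\qquad\Psi_j^\ell(t,x)=\ell^{-1/2}\Psi_j(\ell^3t,x_0+\ell x).
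$$
By Lemma 3 and a change of variables in (4) and (5), $\Psi_j^\ell$ is a frame for $(q_j^\ell,\ell^2\lambda^2)$ on $\ell^{-3}I\times(-1,1)$. For $\phi\in H^1_0(-1,1)$,
$$
|\langle q_j^\ell(t),\phi\rangle|=\ell\,\big|\big\langle q_j(\ell^3t),\phi\big(\tfrac{\cdot-x_0}\ell\big)\big\rangle\big|\le\ell^{1/2}M\|\phi\|_{H^1}.
$$
So for $R$ large, Proposition 5 applies to $q_j^\ell$ and gives a function $\Phi_j$.

Let $\lambda\in\Sigma$ with $|\lambda|<R$, so that $|\ell^2\lambda^2|<\delta$. At time zero the two potentials agree, and so do the two frames. Thus $\Psi_j^\ell=A_0\Phi_j$ with the *same* matrix $A_0\in SL_2(\mathbb C)$ for $j=1,2$. This matrix cancels from the determinant:
$$
E(\lambda)=\ell\,(\Phi_1\wedge\Phi_2)(\ell^{-3}t_0,\,0;\,\ell^2\lambda^2).
$$
The right side is even and holomorphic on the whole disc $|\lambda|<R$. It is bounded there by $Ce^{CR^3}$, with $C$ independent of $R$. By the identity theorem, these extensions are compatible for different $R$. So $E$ extends to an even entire function with
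$$
|E(\lambda)|\le Ce^{C|\lambda|^3}.
$$

**$E$ vanishes.** By Lemma 4 and evenness, $E$ is bounded on the two closed sectors $|\arg(\pm\lambda)|\le2\pi/5$. Each of the two remaining sectors has opening $\pi/5$, and $E$ has order at most $3<5$. By the Phragmén–Lindelöf theorem, $E$ is bounded on these sectors too. By Liouville's theorem $E$ is constant, and by Lemma 4 the constant is $0$.

**Conclusion.** Fix $\lambda\in\Sigma$. Since $(t_0,x_0)$ was arbitrary, (6) gives $\sinh(\theta_2-\theta_1)=0$ on $I\times\mathbb R$. The continuous function $\theta_2-\theta_1$ is therefore constant, so $h_1=h_2$. As $f_j'=-h_j'/(2h_j)$, equation (1) gives $q_1=q_2$. ∎

## 6. Consequences

### The canonical flow

**Corollary 6** ([O, Corollary 1.3]). *Every real Green solution is a trajectory of the continuous extension of the Schwartz KdV flow to $H^{-1}(\mathbb R)$.*

*Proof.* By [KV, Theorem 1.1], each trajectory of that flow is a limit in $C(I;H^{-1})$ of Schwartz solutions. These satisfy (G) for large $\lambda$, by [KV, Proposition 3.1] and scaling. If $M$ bounds their norms, the analytic continuation in Section 3 shows that they all satisfy (G) for every $\lambda>K(M)$. By the continuity in Lemma 2, so does their limit. Now apply Theorem 1. ∎

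### Defocusing mKdV

Let $u\in L^2(\mathbb R)$ be real, and let $\kappa\ge1$. Let $\mathbf G$ be the integral kernel of the inverse of
$$
\begin{pmatrix}\kappa-\partial_x&u\\-u&\kappa+\partial_x\end{pmatrix},
$$
and let $\mathbf G_0$ be the same kernel for $u=0$. On the diagonal, put
$$
a=1+\operatorname{tr}(\mathbf G-\mathbf G_0),\qquad p=\mathbf G_{21}+\mathbf G_{12},\qquad m=\mathbf G_{21}-\mathbf G_{12}.
$$
These functions are called $1+\gamma$, $g_+$ and $g_-$ in [FKV] and [O].

We quote three fixed-time facts from [FKV, Propositions 3.4 and 3.7, Corollary 7.2].

- The map $u\mapsto(a-1,p,m)$ is continuous from $L^2$ to $H^1\times H^1\times H^2$.
- The following relations hold:
$$
a'=2up,\qquad p'=2ua-2\kappa m,\qquad m'=-2\kappa p,\qquad a^2-p^2=1-m^2>0. \tag{9}
$$
- The Miura transform $u'+u^2$ satisfies $h_\kappa(u'+u^2)=\kappa/(a+p)$.

A real curve $u\in C(I;L^2(\mathbb R))$ is a *Green solution* of the mKdV equation $\partial_tu=-u'''+6u^2u'$ if, for every $\kappa\ge1$,
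$$
\partial_tm=-m'''+6u^2m',\qquad\partial_ta=\big(-a''+6u^2a-12\kappa(um+\kappa a)\big)'. \tag{10}
$$
The right sides are continuous in $t$ with values in $H^{-1}$ and $H^{-2}$, respectively. So (10) is equivalent to the integrated form used in [FKV, Definition 3.11] and [O, Definition 1.2].

**Theorem 7** ([O, Theorem 1.4]). *Two real mKdV Green solutions in $C(I;L^2(\mathbb R))$ with the same initial value coincide. Each is a trajectory of the continuous extension of the Schwartz flow to $L^2(\mathbb R)$.*

We follow [O] in using both Miura transforms and in writing $h_\kappa$ with the $H^2_{\rm loc}$ denominator $1-m^2$. A direct computation replaces the approximation argument used there.

*Proof.* Let $u$ be a Green solution. Put
$$
q=u'+u^2\in C(I;H^{-1}),\quad v=2q-4\kappa^2,\quad b=a-p,\quad d=1-m^2,\quad n=um+\kappa a .
$$
Then $d=b(a+p)$ and $h_\kappa(q)=\kappa b/d$. Differentiating (9) gives
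$$
n'=u'm,\qquad p''=2u'a+4(u^2+\kappa^2)p,\qquad b''=(4u^2+4\kappa^2-2u')b-4\kappa n .
$$
Since $m'=-2\kappa p$, the first law in (10) implies $\partial_tp=(-p''+6u^2p)'$. With these identities, (10) gives
$$
\partial_tm=vm'+4\kappa u'(a+p),\qquad
\partial_tb=(-b''+6u^2b-12\kappa n)'=(vb)'-8\kappa u'm. \tag{11}
$$

To differentiate $b/d$ in time, write
$$
\frac{b(s)}{d(s)}-\frac{b(t)}{d(t)}=\frac1{d(s)}\big(b(s)-b(t)\big)+\frac{b(t)\big(m(s)+m(t)\big)}{d(s)d(t)}\big(m(s)-m(t)\big).
$$
The first coefficient is continuous in $H^2_{\rm loc}$, which multiplies $H^{-2}_{\rm loc}$. The second is continuous in $H^1_{\rm loc}$, which multiplies $H^{-1}_{\rm loc}$. Hence $b/d\in C^1(I;H^{-2}_{\rm loc})$, and (11) gives
$$
\partial_t\frac bd=\frac{\partial_tb}d+\frac{2bm\,\partial_tm}{d^2}=\frac{(vb)'}d+vb\,\frac{2mm'}{d^2}=\Big(\frac{vb}d\Big)'.
$$
In the second equality, the two terms containing $8\kappa u'm$ cancel because $b(a+p)=d$. The third equality is the Leibniz rule for $H^2_{\rm loc}\times H^{-1}_{\rm loc}$. Integrating in time gives (G), so $u^2+u'$ is a KdV Green solution.

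Replacing $u$ by $-u$ changes $(a,p,m)$ to $(a,-p,-m)$ and preserves (10). So $u^2-u'$ is also a KdV Green solution. By Theorem 1, $u(0)$ determines both curves $u^2\pm u'$. It therefore determines $u'(t)$, and hence $u(t)\in L^2(\mathbb R)$.

Finally, the Schwartz mKdV flow extends jointly continuously to $L^2(\mathbb R)$ [HKV, Theorem 1.1]. Schwartz solutions satisfy (10) [FKV, (3.73)–(3.74)], and the integrated form of (10) passes to limits in $C(I;L^2)$ by the continuity of $(a-1,p,m)$. So the trajectories of the extended flow are Green solutions, and the last assertion follows from uniqueness. ∎
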